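\documentclass[12pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\CL}{\mathsf{CL}}
\newcommand{\CLP}{\mathsf{CLP}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
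\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{Weighted Matching and Linear Matroid Parity\\ in Catalytic Logspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty, Datta, Kusre, Mukhopadhyay and Sinhababu \cite{CDKMS} recently showed that a maximum cardinality matching in a general graph can be found in catalytic logspace with a polynomial time bound ($\CLP$). Their method leaves the weighted problem open, and for linear matroid matching it only approximates the size of an optimal solution.

We show that a \emph{minimum weight perfect matching} in a general graph can be found in $\CLP$, for polynomially bounded weights. The same holds for exact solutions of \emph{weighted linear matroid parity} and, more generally, of \emph{weighted linear delta-matroid parity}. For the last problem, to our knowledge, only randomized polynomial-time algorithms were known. All these results follow from one algorithm. It finds the lowest power of $z$ in $\Pf(K+\sum_i x_iB_i)$, where $K$ and the $B_i$ are skew-symmetric matrices over $\bbF[z]$ and every $B_i$ has rank at most two. The main ingredient is a local-to-global theorem for such Pfaffians: a tuple of evaluation points that cannot be improved by an explicit polynomial-size list of changes already contains an optimal point.
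\end{abstract}

\section{Introduction}\label{sec:intro}

A catalytic machine has a small clean work tape and a large second tape, whose arbitrary initial contents it must restore before halting. Buhrman, Cleve, Kouck\'y, Loff and Speelman \cite{BCKLS} introduced the model and proved $\TC^1\subseteq\CL\subseteq\mathsf{ZPP}$, where $\CL$ allows logarithmic clean space and polynomial catalytic space. The subclass $\CLP$, in which the time is also polynomial, equals $\CL\cap\mathsf{P}$ \cite{CLMP}.

Matching problems have been the main test of how far $\CL$ reaches beyond $\TC^1$. Agarwala and Mertz \cite{AM} placed bipartite matching in $\CLP$, and Agarwala, Alekseev and Vinciguerra \cite{AAV} did the same for linear matroid intersection. Chakraborty, Datta, Kusre, Mukhopadhyay and Sinhababu \cite{CDKMS} then used Geelen's algebraic algorithms \cite{Geelen1999,Geelen2000} to find maximum matchings in general graphs, and maximum rank completions of mixed matrices, in $\CLP$. They also approximated the size of a maximum linear matroid matching within a factor $1-\varepsilon$, for constant $\varepsilon>0$.

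Since then, Chatterjee, Ghosh, Gurjar, Raj and Thierauf \cite{CGGRT} have put weighted bipartite matching and noncommutative rank in $\NC$. This does not settle the non-bipartite problems, since the noncommutative rank of a Tutte matrix measures fractional matchings. For general graphs, the best deterministic parallel bound we know of is still quasi-$\NC$ \cite{ST}. On the catalytic side, Chakraborty, Datta and Shandilya \cite{CDS} find minimum weight perfect matchings in \emph{planar} graphs using nearly linear catalytic space. We know of no $\CL$ algorithm for weighted matching in general graphs, or for exact linear matroid parity even without weights.

In this paper we give such algorithms, and we treat these problems together as one question about Pfaffians.

\subsection*{Our results}

Throughout, $\bbF$ is $\bbQ$ or a fixed finite field. Weights are integers written in unary, and polynomials are given by their full lists of coefficients.

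Arvind, Chakraborty and Datta \cite{ACD} reduce search to weighted decision in $\CL$. It is pointed out in \cite{CDKMS} that the technique used there does not appear to solve the weighted decision problem for general matching. We solve both the decision and the search problem.

\begin{theorem}\label{thm:main1}
In a general graph with edge weights, a minimum weight perfect matching (if a perfect matching exists) and a maximum weight matching can be found in $\CLP$.
\end{theorem}

With unit weights this is the main theorem of \cite{CDKMS}.

Linear matroid parity contains both general matching and linear matroid intersection. It was solved in polynomial time by Lov\'asz \cite{Lovasz1980}, and its weighted version much later by Iwata and Kobayashi \cite{IK}. The parity problem for linear delta-matroids is more general still. Geelen, Iwata and Murota \cite{GIM} solved its feasibility version. Kakimura and Takamatsu \cite{KT} asked for a solution of maximum cardinality, and Koana and Wahlstr\"om \cite{KW} answered with a randomized algorithm that also handles unary weights.

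\begin{theorem}\label{thm:main2}
Optimal solutions of weighted linear matroid parity, weighted linear matroid matching and weighted linear delta-matroid parity over $\bbF$ can be found in $\CLP$.
\end{theorem}

This replaces the approximation of \cite{CDKMS} for matroid matching by an exact solution. Since a $\CLP$ algorithm runs in deterministic polynomial time, it also removes the randomness from the polynomial-time bound of \cite{KW}. We are not aware of an earlier deterministic polynomial-time algorithm for that problem.

Both theorems are special cases of the following one. For a polynomial $c(z)$, let $\ord c$ be the least exponent of $z$ that occurs in $c$, with $\ord 0=\infty$.

\begin{theorem}\label{thm:main3}
Let $K,B_1,\ldots,B_m$ be skew-symmetric matrices of the same even order over $\bbF[z]$, where each $B_i$ has rank at most two. Write
\[
\Pf\Big(K+\sum_{i}x_iB_i\Big)=\sum_{I\subseteq[m]}c_I(z)\prod_{i\in I}x_i,
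\qquad \opt=\min_{I}\ord c_I .
\]
In $\CLP$ we can compute $\opt$ and, when it is finite, find
\begin{enumerate}
\item a point $a$ with $\ord\Pf(K+\sum_i a_iB_i)=\opt$, and
\item a set $I$ with $\ord c_I=\opt$.
\end{enumerate}
The point $a$ has integer coordinates if $\bbF=\bbQ$. If $\bbF$ is finite, its coordinates lie in an extension field of polynomial size.
\end{theorem}

The first item also extends the matrix completion theorem of \cite{CDKMS} to skew-symmetric matrices (Corollary~\ref{cor:rank}). We make no claim about weights written in binary, or about $\NC$.

We now outline the method and its sources. Geelen \cite{Geelen2000} showed that an evaluation of the Tutte matrix has maximum rank if no change of one variable raises its rank or, at equal rank, enlarges the support of its kernel. In \cite{CDKMS} the evaluation is read from the catalytic tape, and an improving change is used to compress it. We keep this plan, but need a new optimality criterion.

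We pad the matrix to odd order $n$, so that its maximal sub-Pfaffians form a kernel vector $\kappa(x)$. In place of the support of a kernel, we keep track of the \emph{lattice} spanned by the values of $\kappa$ at $n$ points. Theorem~\ref{thm:local} says that if this lattice and a few auxiliary quantities are locally optimal, then the lattice contains $\kappa(\xi)$ for every $\xi$. The proof finds a laminar family of blossoms by thresholding the orders of certain derivatives. For graphs, Cygan, Gabow and Sankowski \cite{CGS} obtained blossoms by a related thresholding of the weights of near-perfect matchings. For matrices without $z$, the min-max theorem of Geelen and Iwata \cite{GI} bounds the rank by splitting the matrix into pieces, which is close in spirit to our argument. Our proof uses neither of these results, nor \cite{IK}.

The catalytic algorithm follows the compress-or-random method of \cite{CLMP}. To compress a block we use the observation of Atserias and Tzameret \cite{AT} that a root of a polynomial has a short description relative to a known non-root. The passage from the optimal value to an optimal set is the catalytic isolation argument of \cite{AM,ACD}.

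\section{Preliminaries}\label{sec:prelim}

\paragraph*{Matroid Parity and Matroid Matching}
In \emph{weighted linear matroid parity} we are given pairs of vectors $(u_i,v_i)$ in $\bbF^n$, each pair having a weight. One version asks for a set of pairs of minimum weight whose vectors form a basis. The other asks for a set of pairs of maximum weight whose vectors are linearly independent. In \emph{weighted linear matroid matching} we are given an edge-weighted graph with a vector at each vertex. We want a matching of maximum weight whose covered vertices carry independent vectors.

\paragraph*{Delta-Matroid Parity}
A linear delta-matroid on $V$ is given by a skew-symmetric $V\times V$ matrix $A$ and a set $T\subseteq V$. A set $F\subseteq V$ is \emph{feasible} if the principal submatrix $A[F\triangle T]$ is non-singular. In \emph{weighted linear delta-matroid parity}, $V$ is partitioned into weighted pairs, and we want a feasible union of pairs of minimum weight. Weights may be negative, so this includes maximization.

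\paragraph*{Pfaffians}
Skew-symmetric matrices have zero diagonal, in every characteristic. We write $A(u,v)=u^{T}Av$ and $u\wedge v=uv^T-vu^T$. Unit vectors are denoted by $\ee_p$. Over a field, a skew-symmetric matrix $B$ of rank two can be brought to the form $\ee_1\wedge\ee_2$ by a change of basis. Hence $\Pf(A+yB)$ has degree at most one in $y$.

Let $A$ be skew-symmetric of odd order $n$. Its \emph{Pfaffian vector} $\kappa(A)$ has as $p$-th entry $(-1)^{p-1}$ times the Pfaffian of $A$ with row and column $p$ deleted. Equivalently,
$u^T\kappa(A)=\Pf\left(\begin{smallmatrix}A&u\\-u^T&0\end{smallmatrix}\right)$ for all $u$. The rule $\Pf(P^TAP)=\det P\cdot\Pf A$ for even order then gives
\begin{equation}\label{eq:kappa}
A\,\kappa(A)=0,\qquad P\,\kappa(P^TAP)=\det P\cdot\kappa(A).
\end{equation}

\paragraph*{Lattices}
For a field $\bbL$, let $R=\{f/g: f,g\in\bbL[z],\ g(0)\neq0\}$. This is a discrete valuation ring with valuation $\ord$. A \emph{lattice} is an $R$-submodule of $R^n$ of rank $n$; every lattice has a basis. The length $\len U$ of a finitely generated torsion $R$-module $U$ is its dimension over $\bbL$. The \emph{radical} of an alternating form on $U$ consists of the elements orthogonal to all of $U$.

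\begin{fact}\label{fact:normal}
Let $A$ be an $n\times n$ skew-symmetric matrix over $R$.
\begin{enumerate}
\item There are $P\in\mathrm{GL}_n(R)$ and integers $\epsilon_1,\ldots,\epsilon_r\ge0$ such that $P^TAP=\sum_{j=1}^r z^{\epsilon_j}\,\ee_{2j-1}\wedge\ee_{2j}$.
\item The length of $R^n/\{\mu:A\mu\in z^tR^n\}$ is $2\sum_j\max(t-\epsilon_j,0)$.
\item If $n$ is odd and $\kappa(A)\neq0$, then $r=(n-1)/2$, and the least order of an entry of $\kappa(A)$ is $\sum_j\epsilon_j$.
\end{enumerate}
\end{fact}

The first item follows by repeatedly pivoting on an entry of least order. The other two are read off from the normal form, using \eqref{eq:kappa}.

\begin{fact}\label{fact:parity}
Let $U$ be an $R$-module of finite length with an alternating bilinear form $U\times U\to R/z^tR$. Then the radical has the same length as $U$ modulo $2$.
\end{fact}

Indeed, lift the Gram matrix of a generating set of $U$ to a skew-symmetric matrix $A$ over $R$. The quotient of $U$ by the radical is then the module in Fact~\ref{fact:normal}(2).

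\paragraph*{Catalytic Computation}
A $\CLP$ machine has a read-only input tape, a write-only output tape, a work tape of logarithmic size and a catalytic tape of polynomial size. For every initial content of the catalytic tape, it halts in polynomial time with a correct output and with that content restored. As in \cite{AM,CDKMS}, when a search problem has several correct outputs, the one produced may depend on the initial content. A $\CLP$ machine may call another one as a subroutine, on an input computed in logspace from its own tapes, by giving it a separate part of the catalytic tape.

\begin{fact}\label{fact:tc}
Let $\bbL$ be $\bbQ$ or an extension of polynomial size of a fixed finite field. Sums, products, determinants and Pfaffians of matrices over $\bbL[z]$, and any fixed number of compositions of these operations, can be computed in $\CLP$.
\end{fact}

Determinants and Pfaffians reduce in logspace to iterated matrix products \cite{MSV}. Over $\bbL[z]$ such products are in logspace-uniform $\TC^1$ (over $\bbQ$, first clear denominators \cite{HAB}). This class lies in $\CL\cap\mathsf{P}=\CLP$ \cite{BCKLS,CLMP}.

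\section{The Order of a Pfaffian in CLP}\label{sec:value}

In this section we compute $\opt$ and prove the first item of Theorem~\ref{thm:main3}.

\subsection{A linear algebraic formulation}\label{sec:form}

Let $\bbL$ be any field, let $n\ge3$ be odd, and let
\[
M(x)=K+\sum_{i=1}^m x_iB_i ,\qquad m\ge1,
\]
where $K$ and the $B_i$ are $n\times n$ skew-symmetric matrices over $\bbL[z]$ and each $B_i$ has rank two. The vector $\kappa(x)=\kappa(M(x))$ is multilinear in $x$. Write $\kappa_i=\partial_i\kappa$ and $\kappa_{ik}=\partial_i\partial_k\kappa$ for its partial derivatives, so that $\kappa_{ii}=0$. Differentiating $M(\kappa,\mu)=0$, for a constant vector $\mu$, gives
\begin{align}
M(\kappa_i,\mu)+B_i(\kappa,\mu)&=0,\label{eq:d1}\\
M(\kappa_{ik},\mu)+B_i(\kappa_k,\mu)+B_k(\kappa_i,\mu)&=0\qquad(i\ne k).\label{eq:d2}
\end{align}
At each point $x$ these identities hold for every vector $\mu$. Define
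\[
\Omega_{ik}=B_i(\kappa,\kappa_k)=-M(\kappa_i,\kappa_k).
\]
The second expression shows that $\Omega_{ki}=-\Omega_{ik}$ and $\Omega_{ii}=0$.

Two points of $\bbL^m$ are \emph{adjacent} if they differ in one coordinate. A set of points is \emph{connected} if it is connected under this relation.

\begin{definition}\label{def:regular}
Let $\mcW\subseteq\bbL^m$ be a finite connected set such that the vectors $\kappa(x)$, $x\in\mcW$, span a lattice $\Lambda$ over $R$. Put $\beta_i=\min_{\mu,\nu\in\Lambda}\ord B_i(\mu,\nu)$. We call $\mcW$ \emph{regular} if there are $\theta_{ik}\in\{0,1,2,\ldots,\infty\}$ such that, for all $x\in\mcW$ and all $i,k,l\in[m]$:
\begin{enumerate}
\item[(R1)] $\kappa_i(x)\in\Lambda$ and $\kappa_{ik}(x)\in\Lambda$;
\item[(R2)] $\min_{\mu\in\Lambda}\ord B_i(\mu,\kappa(x))=\beta_i$;
\item[(R3)] $\ord\Omega_{ik}(x)=\theta_{ik}$ and $\ord\partial_l\Omega_{ik}(x)\ge\theta_{ik}$.
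\end{enumerate}
\end{definition}

These conditions only concern the immediate surroundings of $\mcW$. Nevertheless they control all evaluations.

\begin{theorem}\label{thm:local}
If $\mcW$ is regular, then $\kappa(\xi)\in\Lambda$ for every $\xi\in\bbL^m$.
\end{theorem}

\subsection{Blossoms and the proof of Theorem~\ref{thm:local}}\label{sec:blossoms}

\paragraph*{Notation}
Fix a regular set $\mcW$. For an integer $t\ge0$, the \emph{blossoms of level $t$} are the connected components of the graph on $[m]$ in which $i$ and $k$ are joined when $\theta_{ik}<t$. They form a partition $\mcB_t$ of $[m]$, and $\mcB_{t-1}$ refines $\mcB_t$. Let $\one_H\in R^m$ be the indicator vector of $H\subseteq[m]$, and put
\[
\Phi_t=\{\varphi\in R^m:\ \ord(\varphi_i-\varphi_k)+\theta_{ik}\ge t\text{ for all }i,k\}.
\]
This is an $R$-algebra under coordinatewise operations. It contains $\one_H$ for all $H\in\mcB_t$, and $\Phi_t\subseteq\Phi_{t-1}$. For $t\ge1$, each element of $\Phi_t$ is constant modulo $z$ on every $H\in\mcB_t$. Subtracting these constants and dividing by $z$ gives
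\begin{equation}\label{eq:Phi}
\Phi_t=\sum_{H\in\mcB_t}R\,\one_H+z\,\Phi_{t-1}.
\end{equation}

Next, define
\[
N_{i,t}=\{\mu\in\Lambda: B_i(\mu,\Lambda)\subseteq z^tR\},\qquad E_t=\bigoplus_{i=1}^m\Lambda/N_{i,t}.
\]
The module $E_t$ has finite length, and $E_0=0$. For $u,v\in E_t$, the value $B_i(u_i,v_i)$ is well defined in $R/z^tR$. For $\mu\in\Lambda$ we also write $\mu$ for the element $(\mu,\ldots,\mu)$ of $E_t$. The algebra $\Phi_t$ acts on $E_t$ coordinatewise. For $x\in\mcW$ put
\[
D_t(x)=\Phi_t\,\kappa(x)\subseteq E_t,\qquad U_t=\sum_{x\in\mcW}D_t(x).
\]
Then $U_t$ contains the image of $\Lambda$, and $U_t=\bigoplus_{H\in\mcB_t}\one_HU_t$.

Multiplication by $z$ induces an injection $\zeta:E_{t-1}\to E_t$, and reduction gives a map $\pi:E_t\to E_{t-1}$. We have $\pi U_t\subseteq U_{t-1}$, and by \eqref{eq:Phi},
\begin{equation}\label{eq:D}
D_t(x)=\sum_{H\in\mcB_t}R\,\one_H\kappa(x)+\zeta D_{t-1}(x).
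\end{equation}
Below, $\equiv$ means congruence modulo $z^t$.

\paragraph*{A high level overview}
We show that no evaluation has a larger image modulo $z^t$ than the evaluations in $\mcW$. To do this we extend every $M(\xi)$ from $\Lambda$ to a form on $U_t$, for which different blossoms are orthogonal. At a point $a\in\mcW$ the radical of this form is exactly $D_t(a)$, so by \eqref{eq:D} its length grows by at most one per blossom and per level. At any other point, parity forces the radical to keep up.

We start with two consequences of the rank condition.

\begin{lemma}\label{lem:line}
Let $x\in\mcW$ and $\mu\in\Lambda$. If $B_i(\kappa(x),\mu)\equiv0$, then $\mu-\varphi\kappa(x)\in N_{i,t}$ for some $\varphi\in R$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:normal}, in some basis of $\Lambda$ the form $B_i$ is $z^{\beta_i}\ee_1\wedge\ee_2$. Let $\bar\kappa,\bar\mu\in R^2$ be the first two coordinates of $\kappa(x)$ and $\mu$. By (R2), $\bar\kappa$ is not divisible by $z$, so there is $w\in R^2$ with $\det(\bar\kappa,w)=1$. Write $\bar\mu=\varphi\bar\kappa+\psi w$. Then $z^{\beta_i}\psi=B_i(\kappa(x),\mu)\equiv0$, which proves the claim.
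\end{proof}

\begin{lemma}\label{lem:rigid}
Let $x\in\mcW$ and $\mu\in\Lambda$, and let $I$ be a union of blossoms of level $t$. Suppose that, at $x$, we have $M(\kappa_i,\mu)\equiv0$ and $M(\kappa_{ik},\mu)\equiv0$ for all $i,k\in I$. Then $\one_I\mu\in D_t(x)$.
\end{lemma}
\begin{proof}
By \eqref{eq:d1} and Lemma~\ref{lem:line}, for each $i\in I$ there is $\varphi_i\in R$ with $\mu-\varphi_i\kappa\in N_{i,t}$. For distinct $i,k\in I$, identity \eqref{eq:d2} and (R1) give
\[
0\equiv B_i(\kappa_k,\mu)+B_k(\kappa_i,\mu)\equiv-\varphi_i\Omega_{ik}-\varphi_k\Omega_{ki}=(\varphi_k-\varphi_i)\,\Omega_{ik}.
\]
So $\ord(\varphi_i-\varphi_k)+\theta_{ik}\ge t$ by (R3). Put $\varphi_i=0$ for $i\notin I$. Since $\theta_{ik}\ge t$ whenever $i\in I$ and $k\notin I$, we get $\varphi\in\Phi_t$. Finally, $\one_I\mu=\varphi\,\kappa(x)$ in $E_t$.
\end{proof}

Part (b) of the next lemma says that changing a variable only rescales $\kappa$ on the other blossoms.

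\begin{lemma}\label{lem:step}
Let $x\in\mcW$.
\begin{enumerate}
\item[(a)] If $\mu\in\Lambda$ and $M(x)(\Lambda,\mu)\subseteq z^tR$, then $\mu\in D_t(x)$.
\item[(b)] If $x'=x+y\ee_l$ with $y\in\bbL$, and $H\in\mcB_t$ does not contain $l$, then $\one_H\kappa(x')\in D_t(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from (R1) and Lemma~\ref{lem:rigid} with $I=[m]$.

For (b), we have $\kappa(x')=\kappa(x)+y\kappa_l(x)$. So it suffices to verify the hypothesis of Lemma~\ref{lem:rigid} for $I=H$ and $\mu=\kappa_l(x)$. Let $i,k\in H$. Then $\theta_{li},\theta_{lk}\ge t$, and hence $M(\kappa_i,\kappa_l)=-\Omega_{il}\equiv0$. By \eqref{eq:d1} and the product rule,
\[
M(\kappa_{ik},\kappa_l)=B_l(\kappa,\kappa_{ik})=\partial_i\Omega_{lk}-B_l(\kappa_i,\kappa_k).
\]
The term $\partial_i\Omega_{lk}$ is $\equiv0$ by (R3). Since $B_l(\kappa,\kappa_i)=\Omega_{li}\equiv0$, Lemma~\ref{lem:line} gives $\psi\in R$ with $\kappa_i-\psi\kappa\in N_{l,t}$. Therefore $B_l(\kappa_i,\kappa_k)\equiv\psi\,\Omega_{lk}\equiv0$ as well.
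\end{proof}

The next two lemmas carry this information along paths in $\mcW$.

\begin{lemma}\label{lem:span}
For every $x\in\mcW$ and every $t$, we have $U_t=\Lambda+D_t(x)$ in $E_t$.
\end{lemma}
\begin{proof}
Let $x,x'\in\mcW$ be adjacent, differing in coordinate $l$. We show by induction on $t$ that $D_t(x')\subseteq\Lambda+D_t(x)$. The case $t=0$ is trivial. For $t\ge1$ we use \eqref{eq:D}. By induction,
\[
\zeta D_{t-1}(x')\subseteq z\Lambda+\zeta D_{t-1}(x)\subseteq\Lambda+D_t(x).
\]
If $H\in\mcB_t$ does not contain $l$, then $\one_H\kappa(x')\in D_t(x)$ by Lemma~\ref{lem:step}(b). If $H$ contains $l$, then
\[
\one_H\kappa(x')=\kappa(x')-\sum_{H'\in\mcB_t\setminus\{H\}}\one_{H'}\kappa(x')\in\Lambda+D_t(x).
\]
This completes the induction. As $\mcW$ is connected, $\Lambda+D_t(x)$ does not depend on $x\in\mcW$. It therefore contains every $D_t(x')$, and so equals $U_t$.
\end{proof}

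\begin{lemma}\label{lem:consistent}
If $x,x'\in\mcW$, $u\in D_t(x)$ and $v\in D_t(x')$, then $\sum_i(x_i-x'_i)B_i(u_i,v_i)\equiv0$.
\end{lemma}
\begin{proof}
Fix $x$, and for $\varphi\in R^m$ put
\[
\Gamma_{x'}(\varphi)=\sum_i\varphi_i\,(x_i-x_i')\,B_i(\kappa(x),\kappa(x')).
\]
Since $\Phi_t$ is closed under products, it suffices to prove that $\Gamma_{x'}(\Phi_t)\subseteq z^tR$ for all $t$. This is clear for $x'=x$. Assume it for some $x'\in\mcW$, and let $x''\in\mcW$ differ from $x'$ only in coordinate $l$. We prove it for $x''$; the lemma then follows by connectivity.

By \eqref{eq:Phi} and induction on $t$, we only need $\Gamma_{x''}(\one_H)\equiv0$ for $H\in\mcB_t$. Suppose first that $l\notin H$. By Lemma~\ref{lem:step}(b), $\one_H\kappa(x'')=\psi\,\kappa(x')$ in $E_t$ for some $\psi\in\Phi_t$. Also $x''_i=x'_i$ for $i\in H$. Hence $\Gamma_{x''}(\one_H)\equiv\Gamma_{x'}(\one_H\psi)\equiv0$. The one blossom that contains $l$ is then settled by
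\[
\sum_{H\in\mcB_t}\Gamma_{x''}(\one_H)=\big(M(x)-M(x'')\big)\big(\kappa(x),\kappa(x'')\big)=0.\qedhere
\]
\end{proof}

We can now extend $M(\xi)$ to $U_t$.

\begin{lemma}\label{lem:forms}
For every $\xi\in\bbL^m$ and every $t$, there is an alternating bilinear form $A^\xi_t:U_t\times U_t\to R/z^tR$ such that
\begin{equation}\label{eq:A}
A^\xi_t(u,v)=\sum_i(\xi_i-x_i)\,B_i(u_i,v_i)\qquad\text{for all }x\in\mcW,\ u\in D_t(x),\ v\in U_t.
\end{equation}
It has the following properties.
\begin{enumerate}
\item[(a)] $A^\xi_t(\mu,\nu)\equiv M(\xi)(\mu,\nu)$ for $\mu,\nu\in\Lambda$.
\item[(b)] The modules $\one_HU_t$, $H\in\mcB_t$, are pairwise orthogonal.
\item[(c)] $A^\xi_t(\zeta u,v)=z\,A^\xi_{t-1}(u,\pi v)$ for $u\in U_{t-1}$ and $v\in U_t$.
\item[(d)] If $a\in\mcW$, then the radical of $A^a_t$ is $D_t(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $u=\sum_xu^x$ and $v=\sum_xv^x$ with $u^x,v^x\in D_t(x)$, and define
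\[
A^\xi_t(u,v)=\sum_{x,x'}\sum_i(\xi_i-x_i)\,B_i(u^x_i,v^{x'}_i).
\]
Summing over $x'$ first shows that this does not depend on the decomposition of $v$. By Lemma~\ref{lem:consistent} we may replace $\xi_i-x_i$ by $\xi_i-x'_i$. Summing over $x$ first then shows that it does not depend on the decomposition of $u$. So the form is well defined and satisfies \eqref{eq:A}. When $u=v$, the terms with $x=x'$ vanish, and the terms for $(x,x')$ and $(x',x)$ cancel by Lemma~\ref{lem:consistent}. So the form is alternating.

For (a), it suffices to take $\mu=\kappa(x)$ with $x\in\mcW$. Then \eqref{eq:A} gives $(M(\xi)-M(x))(\kappa(x),\nu)=M(\xi)(\kappa(x),\nu)$.

For (b), note that $\one_HU_t$ is generated by the modules $\one_HD_t(x)\subseteq D_t(x)$. If $u$ and $v$ are supported on different blossoms, every term of \eqref{eq:A} vanishes.

For (c), take $u\in D_{t-1}(x)$. Then $\zeta u\in D_t(x)$, and the claim follows from \eqref{eq:A} at the levels $t$ and $t-1$.

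For (d), formula \eqref{eq:A} with $\xi=x=a$ shows that $D_t(a)$ lies in the radical. Conversely, by Lemma~\ref{lem:span} an element of the radical can be written as $\mu+u$ with $\mu\in\Lambda$ and $u\in D_t(a)$. Then $\mu$ lies in the radical, so $\mu\in D_t(a)$ by (a) and Lemma~\ref{lem:step}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $a\in\mcW$ and $\xi\in\bbL^m$. Let $\Rad^\xi_t$ be the radical of $A^\xi_t$. By Lemma~\ref{lem:forms}(b), it is the direct sum of the modules $\one_H\Rad^\xi_t$ for $H\in\mcB_t$, and each of these is the radical of the restriction of $A^\xi_t$ to $\one_HU_t$. Put $r^\xi_t(H)=\len(\one_H\Rad^\xi_t)$. We claim that
\begin{equation}\label{eq:claim}
r^\xi_t(H)\ge r^a_t(H)\qquad\text{for all $t$ and all $H\in\mcB_t$.}
\end{equation}
For $t=0$ both sides are zero. Let $t\ge1$, and let $G$ range over the blossoms of level $t-1$ contained in $H$. By Lemma~\ref{lem:forms}(c), $\zeta$ embeds $\one_H\Rad^\xi_{t-1}$ into $\one_H\Rad^\xi_t$. Hence
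\[
r^\xi_t(H)\ge\sum_Gr^\xi_{t-1}(G).
\]
By Lemma~\ref{lem:forms}(d) and \eqref{eq:D},
\[
\one_H\Rad^a_t=R\,\one_H\kappa(a)+\zeta\big(\one_H\Rad^a_{t-1}\big).
\]
The element $z\,\one_H\kappa(a)$ lies in the second summand, so
\[
r^a_t(H)\le1+\sum_Gr^a_{t-1}(G).
\]
By induction, $r^\xi_t(H)\ge r^a_t(H)-1$. By Fact~\ref{fact:parity}, both $r^\xi_t(H)$ and $r^a_t(H)$ have the parity of $\len(\one_HU_t)$. This proves \eqref{eq:claim}.

Now let $Z_t(\xi)=\{\mu\in\Lambda:M(\xi)(\Lambda,\mu)\subseteq z^tR\}$. By Lemma~\ref{lem:forms}(a), the kernel of $\Lambda\to U_t/\Rad^\xi_t$ is contained in $Z_t(\xi)$. The map $\Lambda\to U_t/D_t(a)$ is onto by Lemma~\ref{lem:span}, and it kills $Z_t(a)$ by Lemma~\ref{lem:step}(a). Together with \eqref{eq:claim}, this gives
\begin{equation}\label{eq:len}
\len\big(\Lambda/Z_t(\xi)\big)\le\len\big(U_t/\Rad^\xi_t\big)\le\len\big(U_t/D_t(a)\big)\le\len\big(\Lambda/Z_t(a)\big).
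\end{equation}

Finally, let the columns of $P$ be a basis of $\Lambda$. Let $\epsilon(\xi)$ be the least order of an entry of
\[
\kappa(P^TM(\xi)P)=\det P\cdot P^{-1}\kappa(\xi).
\]
Then $\kappa(\xi)\in\Lambda$ if and only if $\epsilon(\xi)\ge\ord\det P$. By (R2), $\kappa(a)\in\Lambda\setminus z\Lambda$, so $\epsilon(a)=\ord\det P$. We may assume $\kappa(\xi)\ne0$. For large $t$, Fact~\ref{fact:normal} turns \eqref{eq:len} into
\[
(n-1)t-2\epsilon(\xi)\le(n-1)t-2\epsilon(a).
\]
Hence $\epsilon(\xi)\ge\epsilon(a)$, and $\kappa(\xi)\in\Lambda$.
\end{proof}

\subsection{Stable states}\label{sec:stable}

We now turn regularity into a condition that local search can achieve.

\paragraph*{Padding}
Let $M_0(x)$ be the input matrix of Theorem~\ref{thm:main3}. Let $n_0\ge2$ be its order and let $d$ bound the degrees in $z$ of its entries. Discard any $B_i$ that is zero. Put $n=n_0+1$ and $h=n_0d/2+1$, so that $h>d$. Append a zero row and column to $M_0$. For each $1\le p<p'\le n$, add a new variable with coefficient $z^h\,\ee_p\wedge\ee_{p'}$. Call the result $M(x)$, and let $m$ now denote its total number of variables.

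The polynomial $\Pf M_0(x)$ has degree less than $h$ in $z$, and the last entry of $\kappa(x)$ satisfies
\begin{equation}\label{eq:pad}
\ee_n^T\kappa(x)=\Pf M_0(x)\pmod{z^h}.
\end{equation}
For $p\in[n]$, split $[n]\setminus\{p\}$ into consecutive pairs. Let $a_*^p\in\{0,1\}^m$ be $1$ exactly on the new variables of these pairs. The vector $\kappa(a^p_*)$ has degree $h(n-1)/2$ in $z$, with leading coefficient $\pm\ee_p$. Hence
\begin{equation}\label{eq:start}
\det\big(\kappa(a^1_*),\ldots,\kappa(a^n_*)\big)\ne0.
\end{equation}

\paragraph*{States, tests and neighbours}
Let $\bbL\supseteq\bbF$ be a field containing an element $\eta\notin\{0,1\}$. A \emph{state} is a tuple $X=(a^0,a^1,\ldots,a^n)$ of points of $\bbL^m$. It has $N=(n+1)m$ coordinates. Its \emph{walk} $\mcW(X)$ consists of the points
\[
w_{r,p}=(a^{r+1}_1,\ldots,a^{r+1}_p,\,a^r_{p+1},\ldots,a^r_m),\qquad1\le r<n,\quad 0\le p\le m.
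\]
This set is connected and contains $a^1,\ldots,a^n$. The \emph{probes} of $X$ are $a^0$ and all the points $w_{r,p}+\alpha\ee_i+\alpha'\ee_k$ with $i,k\in[m]$ and $\alpha,\alpha'\in\{0,1,\eta\}$.

The \emph{tests} are the following polynomials in $z$ and the coordinates of $X$, for all $i,k,r,p$:
\begin{enumerate}
\item[(T1)] $\Delta=\det(\kappa(a^1),\ldots,\kappa(a^n))$;
\item[(T2)] $B_i(\kappa(a^0),\kappa(w_{r,p}))$;
\item[(T3)] $\Omega_{ik}(w_{r,p})$.
\end{enumerate}
Call them $f_1,\ldots,f_q$. Each has degree at most $2$ in every coordinate of $X$, and degree at most $\delta=hn^2$ in $z$. Since $\kappa_k(w)=\kappa(w+\ee_k)-\kappa(w)$, they can be evaluated by Fact~\ref{fact:tc}.

The \emph{neighbours} of $X$ are the following states:
\begin{enumerate}
\item[(N0)] $X$ itself, and $(0,a^1_*,\ldots,a^n_*)$;
\item[(N1)] $X$ with one of $a^1,\ldots,a^n$ replaced by a probe;
\item[(N2)] $(s,s',\ldots,s')$, for any two probes $s$ and $s'$.
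\end{enumerate}
We list them in a fixed order, with repetitions. The length $\gamma$ of this list is polynomial and depends only on $n$ and $m$.

\begin{definition}
A state $Y$ \emph{dominates} $X$ if $\ord f_j(Y)\le\ord f_j(X')$ for every test $f_j$ and every neighbour $X'$ of $X$. A state is \emph{stable} if it dominates itself.
\end{definition}

\begin{lemma}\label{lem:stable}
If $X=(a^0,\ldots,a^n)$ is stable, then $\min_{1\le r\le n}\ord\Pf M_0(a^r)=\opt$. Here $M_0$ ignores the new variables.
\end{lemma}
\begin{proof}
By (N0) and \eqref{eq:start}, $\Delta(X)\ne0$. So $\kappa(a^1),\ldots,\kappa(a^n)$ form a basis of a lattice $\Lambda$. We check that $\mcW(X)$ is regular.

If $X'$ is obtained from $X$ by replacing $a^r$ with a probe $s$, then by Cramer's rule $\Delta(X')/\Delta(X)$ is the $r$-th coordinate of $\kappa(s)$ in this basis. So (T1) and (N1) give $\kappa(s)\in\Lambda$ for every probe $s$. In particular, the vectors $\kappa(w)$, $w\in\mcW(X)$, span $\Lambda$. As $\kappa$ is multilinear, $\kappa_i(w)$ and $\kappa_{ik}(w)$ are signed sums of values of $\kappa$ at probes. This proves (R1).

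The walk of the state $(s,s',\ldots,s')$ is the single point $s'$. So (T2) and (N2) give, for $w\in\mcW(X)$,
\[
\ord B_i(\kappa(a^0),\kappa(w))\le\min_{1\le r,r'\le n}\ord B_i(\kappa(a^r),\kappa(a^{r'}))=\beta_i.
\]
Since $\kappa(a^0)\in\Lambda$, this proves (R2).

In the same way, (T3) and (N2) give $\ord\Omega_{ik}(w)\le\ord\Omega_{ik}(s')$ for every $w\in\mcW(X)$ and every probe $s'$. All points of the walk are probes, so $\ord\Omega_{ik}(w)$ has the same value $\theta_{ik}$ for all $w$. The polynomial $y\mapsto\Omega_{ik}(w+y\ee_l)$ has degree at most two. So $\partial_l\Omega_{ik}(w)$ is an $\bbL$-linear combination of its values at $y=0,1,\eta$, each of which has order at least $\theta_{ik}$. This proves (R3).

By Theorem~\ref{thm:local}, every $\kappa(\xi)$ is an $R$-linear combination of $\kappa(a^1),\ldots,\kappa(a^n)$. Take last entries and use \eqref{eq:pad}. Since $\Pf M_0$ has degree less than $h$ in $z$, we obtain
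\[
\ord\Pf M_0(\xi)\ge\min_r\ord\Pf M_0(a^r)\qquad\text{for all }\xi\in\bbL^m.
\]
No point has order smaller than $\opt$. If $\opt$ is finite, the coefficient of $z^{\opt}$ in $\Pf M_0(x)$ is a non-zero multilinear polynomial. It is non-zero at some $\xi\in\{0,1\}^m$, and this $\xi$ has order exactly $\opt$. The lemma follows.
\end{proof}

\subsection{A compress or compute algorithm}\label{sec:compress}

It remains to find a stable state. We read candidate states from the catalytic tape. A candidate either makes progress or can be compressed, and enough compressed candidates make room for an ordinary polynomial-time algorithm.

Progress is measured by the potential
\[
\Psi(X)=\sum_{j=1}^q\min\{\ord f_j(X),\,\delta+1\},
\]
an integer between $0$ and $Q=q(\delta+1)$. Since $X$ is one of its own neighbours,
\begin{equation}\label{eq:pot}
\text{if $X$ is not stable and $Y$ dominates $X$, then $\Psi(Y)<\Psi(X)$.}
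\end{equation}

A \emph{record} is a tuple
\[
(r,j,\iota,v,p,\tau)\in[Q+1]\times[q]\times[\gamma]\times\{0,\ldots,\delta\}\times[N]\times\{0,1\}.
\]
Choose $b$, logarithmic in the input size, so that a record fits in $b-1$ bits. Then $2^b>2q$. If $\bbF=\bbQ$, let $\bbL=\bbQ$ and $S=\{0,\ldots,2^b-1\}$. If $\bbF$ is finite, let $\bbL$ be its smallest extension with at least $2^b$ elements, which can be constructed in logspace by exhaustive search, and let $S$ consist of its first $2^b$ elements. Let $\eta$ be the first element of $S\setminus\{0,1\}$. We identify $S$ with $\{0,1\}^b$, so that every block of $Nb$ bits is a state in $S^N$. By Fact~\ref{fact:tc}, domination between blocks can be tested in $\CLP$.

\begin{lemma}\label{lem:poly}
A stable state in $S^N$ can be found in deterministic polynomial time.
\end{lemma}
\begin{proof}
By \eqref{eq:pot}, it suffices to construct, for a given $X\in S^N$, a state $Y\in S^N$ that dominates $X$; this step is repeated at most $Q$ times. Ignore the tests that vanish at all neighbours of $X$. For each remaining test $f_j$, choose a neighbour $X^j$ at which its order $v_j$ is least, and let $g_j$ be the coefficient of $z^{v_j}$ in $f_j$. Thus $g_j(X^j)\ne0$. Choose $Y_1,\ldots,Y_N\in S$ in turn, keeping
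\[
g_j(Y_1,\ldots,Y_p,X^j_{p+1},\ldots,X^j_N)\ne0\quad\text{for all }j.
\]
At each step, each $j$ excludes at most two values, and $|S|>2q$. In the end $g_j(Y)\neq0$ for all $j$, so $Y$ dominates $X$.
\end{proof}

\begin{lemma}\label{lem:compress}
Let $X$ and $Y$ be two blocks such that $Y$ does not dominate $X$, and let $r\in[Q+1]$. In $\CLP$ we can rewrite $Y$ in place so that its last bit is $0$ and $r$ can be read from it. Given $X$, the original block $Y$ can be restored in place in $\CLP$.
\end{lemma}
\begin{proof}
Find a test $f_j$ and a neighbour $X'$ of $X$, say the $\iota$-th one, with $v=\ord f_j(X')<\ord f_j(Y)$. Let $g$ be the coefficient of $z^v$ in $f_j$. Then $g(X')\ne0$ and $g(Y)=0$. Let $p\ge1$ be least such that $g(Y_1,\ldots,Y_p,X'_{p+1},\ldots,X'_N)=0$. The polynomial
\[
y\longmapsto g(Y_1,\ldots,Y_{p-1},\,y,\,X'_{p+1},\ldots,X'_N)
\]
has degree at most two. It is non-zero at $X'_p$ and vanishes at $Y_p$. Let the bit $\tau$ say whether $Y_p$ is its first or its second root in $S$. Copy $Y_N$ to position $p$, and overwrite position $N$ with the record $(r,j,\iota,v,p,\tau)$, padded with zeros to $b$ bits.

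To undo this, read the record and, if $p<N$, copy position $p$ back to position $N$. The polynomial above is determined by $X$, the record and $Y_1,\ldots,Y_{p-1}$. So we recover $Y_p$ by trying all elements of $S$.
\end{proof}

Let $\sigma\ge1$ be a polynomial bound on the space needed to run the algorithm of Lemma~\ref{lem:poly} and to evaluate the minimum in Lemma~\ref{lem:stable}. Put $T=Q+\sigma+2$. The catalytic tape holds blocks $\mcC_1,\ldots,\mcC_T$ and a separate area for the subroutines of Fact~\ref{fact:tc}.

\begin{algorithm}[ht]
\caption{MinimumOrder$(M_0)$}\label{alg:order}
\begin{algorithmic}[1]
\State $r\gets1$, $c\gets0$
\While{$c<\sigma$ and $\mcC_r$ is not stable}
  \If{$\mcC_{r+1}$ dominates $\mcC_r$}
    \State $r\gets r+1$
  \Else
    \State Compress $\mcC_{r+1}$ relative to $\mcC_r$, recording $r$ \Comment{Lemma~\ref{lem:compress}}
    \State Swap $\mcC_{r+1}$ and $\mcC_{T-c}$; $c\gets c+1$
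  \EndIf
\EndWhile
\If{$c<\sigma$}
  \State Output the answer given by the stable state $\mcC_r$ \Comment{Lemma~\ref{lem:stable}}
\Else
  \State Use the last bits of $\mcC_{T-\sigma+1},\ldots,\mcC_T$ as a work tape
  \State Find a stable state and output its answer \Comment{Lemmas~\ref{lem:poly} and \ref{lem:stable}}
  \State Reset these bits to $0$
\EndIf
\While{$c>0$}
  \State $c\gets c-1$; read $r$ from $\mcC_{T-c}$
  \State Swap $\mcC_{r+1}$ and $\mcC_{T-c}$; restore $\mcC_{r+1}$ using $\mcC_r$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:value}
Algorithm~\ref{alg:order} computes $\opt$, and a point that attains it, in $\CLP$.
\end{theorem}
\begin{proof}
By \eqref{eq:pot}, $\Psi(\mcC_r)$ drops whenever $r$ increases, so $r\le Q+1$ throughout. Inside the first loop we have $c<\sigma$, and hence $r+1<T-c$. Thus the loop never touches $\mcC_1,\ldots,\mcC_r$ or a block that was compressed and moved earlier. Each iteration increases $r$ or $c$, so there are at most $Q+\sigma$ iterations.

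When the loop ends, either $\mcC_r$ is stable, or the last $\sigma$ blocks each end in a zero bit and these bits suffice to find a stable state. In both cases Lemma~\ref{lem:stable} gives $\opt$ and a point that attains it.

Apart from the borrowed bits, which are reset, the blocks change only in the compress-and-swap steps. The last loop undoes these steps in reverse order. When a step is undone, the tape is therefore as it was just after that step. In particular $\mcC_r$ is the block relative to which we compressed, so Lemma~\ref{lem:compress} restores the original contents. The work tape holds a constant number of indices and elements of $S$, and all subroutines run in $\CLP$.
\end{proof}

\section{Searching for an Optimal Set}\label{sec:search}

We now prove the second item of Theorem~\ref{thm:main3}. The argument is the isolation lemma of \cite{MVV} in the catalytic form of \cite{AM,ACD}. We include it for completeness.

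\paragraph*{Notation}
We return to the input matrices $K,B_1,\ldots,B_m$, and assume that $m\ge1$ and that $\opt$ is finite. In this section $b=\lceil\log_2m\rceil+1$. Given $\omega\in\{0,\ldots,2^b-1\}^m$, substitute $z^{m2^b}$ for $z$ in all the matrices, and then multiply each $B_i$ by $z^{\omega_i}$. In the new instance, the coefficient that belongs to a set $I$ has order
\[
\operatorname{cost}_\omega(I)=m2^b\cdot\ord c_I+\sum_{i\in I}\omega_i.
\]
The sum is less than $m2^b$, so every set of minimum cost satisfies $\ord c_I=\opt$. Let $V(\omega)$ be the minimum cost. Let $V_i^-(\omega)$ be the minimum cost after $B_i$ is deleted, and $V_i^0(\omega)$ the minimum cost after $\omega_i$ is set to $0$. All three can be computed by Theorem~\ref{thm:value}, and the last two do not depend on $\omega_i$.

\begin{lemma}\label{lem:isolate}
Either $\omega_i=V_i^-(\omega)-V_i^0(\omega)$ for some $i$, or $\{i:V_i^-(\omega)>V(\omega)\}$ is the unique set of minimum cost.
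\end{lemma}
\begin{proof}
If there is only one set of minimum cost, it is clearly the stated one. Otherwise there are sets $I,I'$ of minimum cost and an index $i\in I\setminus I'$. The set $I'$ shows that $V_i^-(\omega)=V(\omega)$. Setting $\omega_i$ to $0$ lowers every cost by at most $\omega_i$, and the cost of $I$ by exactly $\omega_i$. So $V_i^0(\omega)=V(\omega)-\omega_i$.
\end{proof}

\begin{theorem}\label{thm:search}
A set $I$ with $\ord c_I=\opt$ can be found in $\CLP$.
\end{theorem}
\begin{proof}
First, such a set can be found in polynomial time. Go through the indices, and delete $B_i$ whenever this leaves the optimal value unchanged. The remaining indices contain an optimal set. Every optimal set among them contains all of them, since otherwise a further index would have been deleted. So they form an optimal set. Let $\sigma'$ be a polynomial bound on the space used by this procedure.

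Now read $\sigma'$ vectors $\omega$ from the catalytic tape, and process them one by one. If $\omega_i=V_i^-(\omega)-V_i^0(\omega)$ for some $i$, copy $\omega_m$ to position $i$, and overwrite position $m$ with the index $i$ followed by a zero bit. If there is no such $i$, output the set given by Lemma~\ref{lem:isolate} and stop processing. If all $\sigma'$ vectors have been compressed, run the polynomial-time procedure on the $\sigma'$ freed bits, output its answer, and reset the bits.

In both cases the compressed vectors form an initial segment, whose length we keep on the work tape. For each of them, read $i$, move $\omega_m$ back if $i<m$, and recompute $\omega_i$ as $V_i^-(\omega)-V_i^0(\omega)$. This restores the tape.
\end{proof}

Theorems~\ref{thm:value} and \ref{thm:search} together prove Theorem~\ref{thm:main3}.

\section{Matchings, Matroids and Mixed Matrices}\label{sec:apps}

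In this section we derive Theorems~\ref{thm:main1} and \ref{thm:main2}. The reductions use standard Pfaffian formulations \cite{Lovasz1979,GI,KW} and run in logspace. We write $W$ for the largest absolute value of a weight, and $w(I)=\sum_{i\in I}w_i$.

\begin{corollary}\label{cor:parity}
Both versions of weighted linear matroid parity, and weighted linear matroid matching, can be solved in $\CLP$.
\end{corollary}
\begin{proof}
Let the pairs be $(u_i,v_i)$ in $\bbF^n$, with weights $w_i$. A basis made of pairs exists only if $n$ is even. In that case take $K=0$ and $B_i=z^{W+w_i}\,u_i\wedge v_i$. By Lov\'asz's formula \cite{Lovasz1979}, $c_I=0$ unless $|I|=n/2$, and for $|I|=n/2$,
\[
c_I=z^{nW/2+w(I)}\det(u_i,v_i:i\in I).
\]
So Theorem~\ref{thm:main3} finds a basis of pairs of minimum weight, or reports that there is none.

For the second version, append a zero coordinate if necessary to make $n$ even. Negate the weights, and add all pairs $(\ee_p,\ee_{p'})$ with $p<p'$, giving them weight $0$. Every independent union of original pairs extends to a basis by an even number of unit vectors. Hence the original pairs in a basis of minimum weight form an independent union of maximum weight.

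For matroid matching, create for every edge the pair of vectors at its two ends. Two edges with a common vertex repeat a vector. So the independent unions of pairs are exactly the matroid matchings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Use the pair $(\ee_p,\ee_{p'})$ for each edge $\{p,p'\}$. The independent unions of pairs are the matchings, and the bases are the perfect matchings. Now apply Corollary~\ref{cor:parity}.
\end{proof}

\begin{corollary}\label{cor:delta}
Weighted linear delta-matroid parity can be solved in $\CLP$.
\end{corollary}
\begin{proof}
Let the instance be given by $A$, $T$ and a partition of $V$ into pairs $\{u_i,v_i\}$ with weights $w_i$. If $|T|$ is odd, then $|F\triangle T|$ is odd for every union of pairs $F$, and there is no solution. So let $|T|$ be even.

Add a new index $v'$ for each $v\in T$, and let $n=|V|+|T|$. Put $\hat v=v'$ for $v\in T$, and $\hat v=v$ otherwise. Extend $A$ by zeros, and take
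\[
A'=A+\sum_{v\in T}\ee_v\wedge\ee_{v'},\qquad K=z^WA',\qquad B_i=z^{W-w_i}\,\ee_{\hat u_i}\wedge\ee_{\hat v_i}.
\]
For $I\subseteq[m]$, let $F$ be the union of the pairs that are \emph{not} in $I$. Then $c_I$ is $\pm z^{nW/2-w(I)}$ times the Pfaffian of $A'$ with the indices $\hat v$, $v\in V\setminus F$, deleted. For $v\in T\cap F$, the only non-zero entry in row $v'$ is in column $v$, so expanding along this row removes both $v$ and $v'$. The indices that are left form $F\triangle T$. Hence
\[
c_I=\pm z^{nW/2-w(I)}\Pf A[F\triangle T].
\]
Thus $c_I\ne0$ exactly when $F$ is feasible, and then $\ord c_I$ is the weight of $F$ plus a constant. Theorem~\ref{thm:main3} finds an optimal $I$.
\end{proof}

Corollaries~\ref{cor:parity} and \ref{cor:delta} prove Theorem~\ref{thm:main2}. We end with rank completion.

\begin{corollary}\label{cor:rank}
Let $M(x)=K+\sum_ix_iB_i$ be skew-symmetric over $\bbF$, with each $B_i$ of rank at most two. A point $a$ such that $M(a)$ has the same rank as the symbolic matrix $M(x)$ can be found in $\CLP$. If $\bbF$ is finite, $a$ lies over an extension of polynomial size.
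\end{corollary}
\begin{proof}
Pad $M$ with zeros so that its order $n$ is even, and let $Y$ be a skew-symmetric matrix of new variables. If $C$ is a skew-symmetric matrix of rank $\rho$ over any field, a change of basis shows that the lowest power of $z$ in $\Pf(C+zY)$ is $z^{(n-\rho)/2}$. Apply Theorem~\ref{thm:main3} to $M(x)+zY$. Taking $C=M(x)$ shows that $\opt=(n-\operatorname{rank}M(x))/2$. Taking $C=M(a)$, where $a$ is the $x$-part of the point found, shows that $\opt\ge(n-\operatorname{rank}M(a))/2$. So $\operatorname{rank}M(a)\ge\operatorname{rank}M(x)$, and the reverse inequality always holds.
\end{proof}

For a mixed matrix $A(x)$, in which every variable occurs once, we can apply this to $\left(\begin{smallmatrix}0&A(x)\\-A(x)^T&0\end{smallmatrix}\right)$. This recovers the maximum rank completion theorem of \cite{CDKMS}.

\end{document}
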